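\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dep}{\operatorname{dp}_\infty}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\shi}{\operatorname{Shi}}

\title[Minimal elements of Shi regions]{A short proof that the minimal elements of Shi regions are the low elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, Shi arrangements, low elements, small roots, bipodality}
\subjclass[2020]{Primary 20F55; secondary 05E16, 17B22}

\begin{document}

\begin{abstract}
Dyer, Fishel, Hohlweg and Mark proved that each region of the $m$-Shi arrangement of a Coxeter system has a single shortest element, and that the elements so obtained are the $m$-low elements. Their argument combines a structure theorem for a poset of short inversions with Dyer's theorem that the $m$-small roots form a bipodal set.

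We give a short proof, for every Coxeter system and every $m$, that assumes neither result. The poset is replaced by a walk from $w$ to $s_\beta w$, where $\beta$ spans an extreme ray of the inversion cone of $w$. Bipodality is obtained from two explicit injections. The convexity of the set of inverses of the $0$-low elements follows in a few lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a Coxeter system $(W,S)$ of any rank, with root system $\Phi$ and positive roots $\Phi^+$. The hyperplanes $H_\beta$, $\beta\in\Phi^+$, cut the Tits cone into closed chambers $C_w$, $w\in W$. Those that separate $C_w$ from $C_e$ are indexed by the {\em inversion set} $\Phi(w)$.

Fix $m\in\mathbb N$. Write $\dep(\beta)$ for the number of hyperplanes that separate $H_\beta$ from $C_e$, and call $\beta$ {\em $m$-small} if $\dep(\beta)\leq m$. The set $\Sigma_m$ of $m$-small roots defines the {\em $m$-Shi arrangement}
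$$
\shi_m(W,S)=\{H_\beta\mid\beta\in\Sigma_m\}.
$$
The region containing $C_w$ is recorded by the set $\Sigma_m(w)=\Phi(w)\cap\Sigma_m$. One says that $w$ is {\em $m$-low} if $\Phi(w)=\cone(\Sigma_m(w))\cap\Phi$, where $\cone(X)$ is the set of nonnegative linear combinations of $X$. Let $L_m$ be the set of $m$-low elements.

This article gives new proofs of the two main theorems of Dyer, Fishel, Hohlweg and Mark~\cite{DFHM}.

\begin{thm}[{\cite[Theorem~1.1]{DFHM}}]\label{thm:Main1}
For every Coxeter system $(W,S)$ and every $m\in\mathbb N$:
\begin{enumerate}
\item in each region of $\shi_m(W,S)$, exactly one element has minimal length;
\item the elements obtained in this way are exactly those of $L_m$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems~1.2 and~1.3]{DFHM}}]\label{thm:Main2}
The set $\bigcup_{w\in L_m}C_{w^{-1}}$ is convex if $m=0$. It is convex for every $m$ if $(W,S)$ is affine.
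\end{thm}

As in~\cite{DFHM}, both theorems come from one criterion: $w$ is $m$-low as soon as its right descent-roots are $m$-small (Theorem~\ref{thm:Descent}). The proof of this criterion in~\cite{DFHM} has two substantial ingredients. One is the sandwich theorem for short inversion posets~\cite[\S3]{DFHM}. The other is the {\em bipodality} of $\Sigma_m$, quoted from Dyer~\cite{Dy22}. We do not need the first, and we prove what we need of the second.

The argument runs as follows. Suppose that the right descent-roots of $w$ are $m$-small, and let $\beta\in\Phi(w)$ span an extreme ray of $\cone(\Phi(w))$. Walk from $w$ to $s_\beta w$ along a geodesic, and let $\gamma$ be the first inversion of $w$ lost on the way. A short induction shows that $\gamma$ is $m$-small, and a look at the plane spanned by $\beta$ and $\gamma$ shows that $\dep(\beta)\leq\dep(\gamma)$. So $\beta$ is $m$-small. This is done in~\S\ref{se:Low}.

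Both steps use bipodality in the form of an inequality between dominance-depths in a finite rank two subsystem. We prove it in~\S\ref{se:Pencil} by two explicit injections. Theorems~\ref{thm:Main1} and~\ref{thm:Main2} are deduced in~\S\ref{se:Shi}. The only results assumed are the classical facts on root systems stated in~\S\ref{se:Roots}.

\medskip

We now describe earlier work and what is borrowed from it. For affine Weyl groups, Theorem~\ref{thm:Main1}(1) and Theorem~\ref{thm:Main2} are due to Shi~\cite{Shi87} when $m=0$ and to Thiel~\cite{Th16} for all $m$. Small roots come from Brink and Howlett~\cite{BrHo93}, and $m$-small roots from Fu~\cite{Fu12}. Theorem~\ref{thm:Main1} was conjectured by Dyer and Hohlweg~\cite{DyHo16}. Before~\cite{DFHM}, its case $m=0$ was treated in rank three by Charles~\cite{Ch21} and in affine type by Chapelier-Laget and Hohlweg~\cite{ChHo22}.

The closest work to~\S\ref{se:Low} is that of Przytycki and Yau~\cite{PrYa24}. Taking bipodality as known, they give short proofs, for $m=0$, of Theorem~\ref{thm:Main1}(1) and of the fact that the minimal elements form a Garside shadow. They do not identify these elements with the low elements. Our Lemma~\ref{lem:Wall} is a variant of their descent through rank two residues. The passage to $s_\beta w$ is the additional step that yields Theorem~\ref{thm:Main1}(2).

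Bipodality was introduced in~\cite{DyHo16} and proved there for $m=0$. Osajda and Przytycki found another proof for $m=0$ and finite dihedral subgroups~\cite[Lemma~3.2]{OsPr22}, and the general case is~\cite[Corollary~1.7]{Dy22}. From these works we take the idea of passing to a reflection subgroup of rank three. In that subgroup we use one estimate on the length of an orthogonal projection (Lemma~\ref{lem:Rank3}), so that no list of Coxeter graphs has to be examined.

\section{Roots, inversion sets and dominance}\label{se:Roots}

Everything in this section is known. General references are~\cite{Hu90,BjBr05}; see also~\cite[\S2]{DyHo16}.

\subsection{Root systems and inversion sets}\label{ss:Inv}
Let $V$ be a real vector space with basis $\Delta=\{\alpha_s\mid s\in S\}$. Let $B$ be a symmetric bilinear form with $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$ if the order $m_{st}$ of $st$ is finite, and $B(\alpha_s,\alpha_t)\leq-1$ otherwise. (For linearly dependent simple roots, see Remark~\ref{rem:Dependent}.) Each root $\beta\in\Phi=W(\Delta)$ satisfies $B(\beta,\beta)=1$, and its reflection acts by $s_\beta(\xi)=\xi-2B(\beta,\xi)\beta$. We have $\Phi=\Phi^+\sqcup-\Phi^+$ with $\Phi^+=\Phi\cap\cone(\Delta)$.

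The inversion set $\Phi(w)=\{\beta\in\Phi^+\mid w^{-1}(\beta)\in-\Phi^+\}$ has $\ell(w)$ elements. By its definition, both $\Phi(w)$ and $\Phi^+\setminus\Phi(w)$ are {\em closed}: each contains all the roots in the cone it spans. Two roots $\beta,\gamma$ with $B(\beta,\gamma)\leq-1$ and $\gamma\neq-\beta$ span a cone containing infinitely many roots. Hence
\begin{equation}\label{eq:Obtuse}
B(\beta,\gamma)>-1\qquad\text{for all }\beta,\gamma\in\Phi(w).
\end{equation}

The {\em right weak order} satisfies $u\leq_Rw\iff\Phi(u)\subseteq\Phi(w)$. If $s$ is a right descent of $w$, that is, if $\ell(ws)<\ell(w)$, then $\Phi(ws)=\Phi(w)\setminus\{-w(\alpha_s)\}$. The roots $-w(\alpha_s)$ arising in this way are the {\em right descent-roots} of $w$, and they form the set $\Phi^R(w)$. Thus each step of a path in the right Cayley graph adds one root to the inversion set or removes one. Along a geodesic, no root is involved in two steps.

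\subsection{Pencils}\label{ss:Pencils}
Let $s\neq t$ in $S$ with $n=m_{st}<\infty$, and let $u$ have minimal length in the coset $u\langle s,t\rangle$. The form $B$ is positive definite on the plane $P$ spanned by $u(\alpha_s)$ and $u(\alpha_t)$. We call $\Psi=\Phi^+\cap P$ a {\em pencil}. It is the image under $u$ of the set of positive roots of $\langle s,t\rangle$. In either of its two angular orders it reads $\gamma_1,\dots,\gamma_n$, with an angle $\pi/n$ between consecutive roots. The roots $\gamma_1,\gamma_n$ are $u(\alpha_s),u(\alpha_t)$ in some order. We call them {\em outer}, and we call the others {\em inner}.

Each of the two orders comes from a chain $u=u_0<_Ru_1<_R\dots<_Ru_n$ in the coset, with
\begin{equation}\label{eq:Chain}
\Phi(u_j)=\Phi(u)\sqcup\{\gamma_1,\dots,\gamma_j\},\qquad\gamma_j\in\Phi^R(u_j)\qquad(1\leq j\leq n).
\end{equation}
If an element $v$ has two distinct right descents $s$ and $t$, then $m_{st}<\infty$ and $v$ is the top element $u_n$ of its coset. The two corresponding descent-roots are then the outer roots of the pencil.

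\subsection{Angles, coefficients and reflection subgroups}

\begin{prop}\label{prop:Classical}
\begin{enumerate}
\item If $\beta,\gamma\in\Phi$ and $|B(\beta,\gamma)|<1$, then the positive roots in $\mathbb R\beta+\mathbb R\gamma$ form a pencil. In particular, $|B(\beta,\gamma)|\leq|B(\alpha_s,\alpha_t)|$ for some $s\neq t$ in $S$.
\item Every nonzero coordinate of a root in the basis $\Delta$ has absolute value at least~$1$.
\item Let $W'\leq W$ be generated by $k$ reflections. Then $\Phi'=\{\beta\in\Phi\mid s_\beta\in W'\}$ is a root system for $W'$, with respect to $B$. It has a simple system $\Delta'$, possibly linearly dependent, such that $\Delta\cap\Phi'\subseteq\Delta'$ and $|\Delta'|\leq k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\langle s_\beta,s_\gamma\rangle$ is finite, so by a theorem of Tits it is conjugate into a finite standard parabolic subgroup; see~\cite[\S4.5]{BjBr05}. In a finite root system, the roots lying in a given subspace form a conjugate of a standard parabolic subsystem~\cite[\S1.12]{Hu90}. Finally, two distinct roots of a pencil of size $n$ satisfy $|B|\leq\cos(\pi/n)$.

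(2) This is due to Brink~\cite{Br98}; we recall the argument. In rank two it follows from the explicit formulas for the roots. Let $w(\alpha_s)\in\Phi^+$ with $w\neq e$, let $t$ be a right descent of $w$, and let $u$ be the shortest element of $w\langle s,t\rangle$. By the rank two case, $w(\alpha_s)$ is a combination of the positive roots $u(\alpha_s)$ and $u(\alpha_t)$ with coefficients in $\{0\}\cup[1,\infty)$. Since $\ell(u)<\ell(w)$, induction applies.

(3) This is Dyer's theorem on canonical generators~\cite[Theorem~3.3, Corollary~3.11 and Theorem~4.4]{Dy90}.
\end{proof}

\subsection{Dominance}
For $\mu,\beta\in\Phi^+$, write $\mu\preceq\beta$ if every inversion set containing $\beta$ contains $\mu$. This partial order is the {\em dominance order}. The strict relation $\mu\prec\beta$ is the precise meaning of ``$H_\mu$ separates $H_\beta$ from $C_e$''. The {\em dominance-depth} of the introduction is therefore
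$$
\dep(\beta)=|D(\beta)|,\qquad\text{where }D(\beta)=\{\mu\in\Phi^+\mid\mu\prec\beta\}\subseteq\Phi(s_\beta).
$$
We use the criterion of Brink and Howlett (\cite{BrHo93}; see also~\cite[Lemma~3.2]{Fu12}):
\begin{equation}\label{eq:BH}
\mu,\beta\in\Phi^+\text{ are comparable for $\preceq$}\iff B(\mu,\beta)\geq1.
\end{equation}
If $\delta\in\Phi^R(w)$, then $D(\delta)\subseteq\Phi(w)\setminus\{\delta\}$. The latter is an inversion set, so none of its elements $\mu$ satisfies $\delta\preceq\mu$. Hence
\begin{equation}\label{eq:D}
D(\delta)=\{\mu\in\Phi(w)\setminus\{\delta\}\mid B(\mu,\delta)\geq1\}\qquad\text{for }\delta\in\Phi^R(w).
\end{equation}

\section{Dominance-depth in a pencil}\label{se:Pencil}

The goal of this section is the following inequality. It expresses the bipodality of all the sets $\Sigma_m$ with respect to finite dihedral subgroups, and was first proved by Dyer~\cite{Dy22}.

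\begin{thm}\label{thm:Pencil}
If $\alpha$ is an outer root and $\beta$ is an inner root of the same pencil, then $\dep(\alpha)\leq\dep(\beta)$.
\end{thm}

Fix a pencil $\Psi$, with $u$, $n$ and $P$ as in~\S\ref{ss:Pencils}, and with outer roots $\alpha,\alpha'$. Distinct roots of $\Psi$ have inner product less than $1$. So Eqs.~\eqref{eq:Chain} and~\eqref{eq:D} give
\begin{equation}\label{eq:DPencil}
D(\beta)=\{\mu\in\Phi(u)\mid B(\mu,\beta)\geq1\}\qquad\text{for all }\beta\in\Psi.
\end{equation}
Moreover, for $\mu\in\Phi(u)$,
\begin{equation}\label{eq:Stay}
\text{every root in }\mathbb R_{>0}\,\mu+\cone(\Psi)\text{ belongs to }\Phi(u).
\end{equation}
Indeed, such a root lies in the closed set $\Phi(u_n)=\Phi(u)\sqcup\Psi$, and it is outside $P$ because $\mu$ is.

\subsection{A first injection}
The first comparison is between a root and its mirror image; compare~\cite[\S5]{DyHo16}.

\begin{lem}\label{lem:First}
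Let $\beta,\tau\in\Psi$ with $B(\beta,\tau)<0$. Then $\dep(\beta)\leq\dep(s_\tau(\beta))$.
\end{lem}

\begin{proof}
Put $\beta'=s_\tau(\beta)$. It lies in $\beta+\mathbb R_{>0}\,\tau$, hence in $\Psi$. Let $\mu\in D(\beta)\setminus D(\beta')$. By Eq.~\eqref{eq:DPencil} we have $B(\mu,\beta')<1\leq B(\mu,\beta)$. So $B(\mu,\tau)<0$, and $s_\tau(\mu)\in\Phi(u)$ by~\eqref{eq:Stay}. Since $s_\tau$ preserves $B$ and exchanges $\beta$ and $\beta'$, we get $s_\tau(\mu)\in D(\beta')\setminus D(\beta)$. Thus $s_\tau$ injects $D(\beta)\setminus D(\beta')$ into $D(\beta')\setminus D(\beta)$.
\end{proof}

\subsection{A second injection}
We next compare $\alpha$ with its neighbour in $\Psi$, which need not be conjugate to it. In this subsection we assume $n\geq4$ and set
$$
c=\cos(\pi/n),\qquad\sigma=\sin(\pi/n),\qquad\gamma=s_\alpha(\alpha')=\alpha'+2c\alpha.
$$
Note that $\sigma\leq c$, with equality only for $n=4$. Also $B(\alpha',\alpha)=-c$ and $B(\alpha',\gamma)=1-2c^2$. The next lemma shows that the roots in $D(\alpha)\setminus D(\gamma)$ are in a very special position.

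\begin{lem}\label{lem:Rank3}
Let $\mu\in\Phi\setminus P$ satisfy
$$
x:=B(\mu,\alpha)\geq1,\qquad B(\mu,\gamma)<1,\qquad B(\mu,\alpha')>-1.
$$
Then $B(\mu,\gamma)=-B(\mu,\alpha')=cx$. Moreover, $x=1$ or $n=4$.
\end{lem}

\begin{proof}
After applying $u^{-1}$, we may assume that $\alpha,\alpha'\in\Delta$. Write $\bar\xi$ for the orthogonal projection of $\xi\in V$ onto the Euclidean plane $P$. Choose an orthonormal basis $\alpha,\alpha^\perp$ of $P$ such that $\alpha'=-c\alpha+\sigma\alpha^\perp$ and $\gamma=c\alpha+\sigma\alpha^\perp$, and write $\bar\mu=x\alpha+y\alpha^\perp$. Then
$$
B(\mu,\gamma)=cx+\sigma y,\qquad-B(\mu,\alpha')=cx-\sigma y.
$$
These two numbers are less than $1$ and have sum $2cx>1$, so both lie in $(0,1)$. We must show that $y=0$, and that $x=1$ or $n=4$.

Let $\Phi'$ be the root system of $\langle s_\alpha,s_{\alpha'},s_\mu\rangle$. Its span has dimension three. By Proposition~\ref{prop:Classical}(3), it therefore has a linearly independent simple system $\{\alpha,\alpha',\rho\}$. Put
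$$
a=-B(\rho,\alpha)\geq0,\qquad a'=-B(\rho,\alpha')\geq0,\qquad b=\max(a,a',c).
$$
Proposition~\ref{prop:Classical}(1), applied in $\Phi'$ to the pairs $\mu,\gamma$ and $\mu,\alpha'$, gives
\begin{equation}\label{eq:Upper}
cx+\sigma|y|\leq b.
\end{equation}
If $b=c$, this forces $x=1$ and $y=0$, and we are done.

Suppose that $b>c$. Inverting the Gram matrix of $\alpha,\alpha'$, we find
$$
\|\bar\rho\|^2=\frac{a^2+a'^2+2caa'}{\sigma^2}\geq\frac{b^2}{\sigma^2}>1.
$$
Let $\kappa\neq0$ be the coefficient of $\rho$ in $\mu$. Then $|\kappa|\geq1$ by Proposition~\ref{prop:Classical}(2), applied in $\Phi'$. We have $\mu-\bar\mu=\kappa(\rho-\bar\rho)$, and pairing each side with itself yields
$$
\|\bar\mu\|^2-1=\kappa^2(\|\bar\rho\|^2-1).
$$
Hence $\|\bar\mu\|\geq\|\bar\rho\|\geq b/\sigma$. Together with Eq.~\eqref{eq:Upper}, this gives
$$
b\ \geq\ cx+\sigma|y|\ \geq\ \sigma(x+|y|)\ \geq\ \sigma\sqrt{x^2+y^2}\ \geq\ b.
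$$
So equality holds throughout. Since $x>0$, we get $c=\sigma$ and $y=0$.
\end{proof}

\begin{lem}\label{lem:Second}
We have $\dep(\alpha)\leq\dep(\gamma)$.
\end{lem}

\begin{proof}
Let $\mu\in D(\alpha)\setminus D(\gamma)$. Both $\mu$ and $\alpha'$ lie in $\Phi(u_n)$, so $B(\mu,\alpha')>-1$ by Eq.~\eqref{eq:Obtuse}. In view of Eq.~\eqref{eq:DPencil}, Lemma~\ref{lem:Rank3} applies to $\mu$. In particular $s_\mu(\alpha')=\alpha'+2cx\mu$. Define a root $\nu$ as follows.
\begin{itemize}
\item If $n\geq5$, then $x=1$. Put $\nu=s_\mu(\alpha')=2c\mu+\alpha'$. Then
$$
B(\nu,\gamma)=2c^2+(1-2c^2)=1,\qquad B(\nu,\alpha)=2c-c=c.
$$
\item If $n=4$, then $2c^2=1$. Put $\nu=s_{\alpha'}s_\mu(\alpha')=2cx\mu+(2x^2-1)\alpha'$. Then
$$
B(\nu,\gamma)=x^2\geq1,\qquad B(\nu,\alpha)=2cx^2-(2x^2-1)c=c.
$$
\end{itemize}
In both cases $\nu\in\Phi(u)$ by~\eqref{eq:Stay}, so $\nu\in D(\gamma)\setminus D(\alpha)$ by Eq.~\eqref{eq:DPencil}. The root $\nu$ determines $s_\mu(\alpha')-\alpha'$, which is a positive multiple of $\mu$. Hence $\mu\mapsto\nu$ injects $D(\alpha)\setminus D(\gamma)$ into $D(\gamma)\setminus D(\alpha)$.
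\end{proof}

\subsection{Proof of Theorem~\ref{thm:Pencil}}
As in any dihedral root system, the inner root $\beta$ is reached from an outer root by a nonempty sequence of steps $\eta\mapsto s_\tau(\eta)$, with $\tau\in\{\alpha,\alpha'\}$ and $B(\eta,\tau)<0$. By Lemma~\ref{lem:First}, no step decreases $\dep$. This settles the case where the sequence starts at $\alpha$.

If it starts at $\alpha'$, its next term is $s_\alpha(\alpha')$, and it suffices to show that $\dep(\alpha)\leq\dep(s_\alpha(\alpha'))$. For $n\geq4$ this is Lemma~\ref{lem:Second}. For $n=3$ we have $s_\alpha(\alpha')=s_{\alpha'}(\alpha)$, and Lemma~\ref{lem:First} applies again.\qed

\section{Descent-roots and $m$-low elements}\label{se:Low}

We now prove the criterion of~\cite[\S4]{DFHM}, on which both main theorems rest.

\begin{thm}\label{thm:Descent}
If $w\in W$ satisfies $\Phi^R(w)\subseteq\Sigma_m$, then $w\in L_m$.
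\end{thm}

\subsection{Descent-roots above $w$}
The first lemma says that a path can leave the set $\{v\in W\mid w\leq_Rv\}$ only through an $m$-small hyperplane. Its proof adapts the method of~\cite[\S2]{PrYa24}.

\begin{lem}\label{lem:Wall}
Assume that $\Phi^R(w)\subseteq\Sigma_m$. If $w\leq_Rv$ and $\alpha\in\Phi^R(v)\cap\Phi(w)$, then $\alpha\in\Sigma_m$.
\end{lem}

\begin{proof}
We use induction on $\ell(v)$. The case $v=w$ is the hypothesis. Otherwise there is $t\in S$ with $w\leq_Rvt<_Rv$, and the descent-root $\alpha'=-v(\alpha_t)$ is not in $\Phi(w)$. In particular $\alpha'\neq\alpha$. By~\S\ref{ss:Pencils}, there is a pencil $\gamma_1=\alpha,\dots,\gamma_n=\alpha'$ whose chain~\eqref{eq:Chain} ends at $u_n=v$.

Let $j$ be the largest index with $\gamma_j\in\Phi(w)$, so that $1\leq j<n$. Then $w\leq_Ru_j<_Rv$ and $\gamma_j\in\Phi^R(u_j)\cap\Phi(w)$. By induction, $\gamma_j\in\Sigma_m$. Either $\gamma_j=\alpha$, or $\gamma_j$ is inner and Theorem~\ref{thm:Pencil} gives $\dep(\alpha)\leq\dep(\gamma_j)\leq m$.
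\end{proof}

\subsection{Reflecting in an extreme inversion}
Call $\beta\in\Phi(w)$ {\em extreme} if it spans an extreme ray of $\cone(\Phi(w))$. This cone is finitely generated and contains no line, so it is spanned by the extreme inversions. (By a result of Dyer, these are the short inversions of~\cite[\S3]{DFHM}. We do not use this fact.)

\begin{lem}\label{lem:Reflect}
If $\beta\in\Phi(w)$ is extreme and $\gamma\in\Phi(w)\setminus\Phi(s_\beta w)$, then $\dep(\beta)\leq\dep(\gamma)$.
\end{lem}

\begin{proof}
We may assume that $\gamma\neq\beta$. Put $k=2B(\beta,\gamma)$ and $\gamma'=s_\beta(\gamma)=\gamma-k\beta$. By hypothesis, $w^{-1}(\beta)$ and $w^{-1}(\gamma)$ are negative while $w^{-1}(\gamma')$ is positive. Hence $k>0$. If $\gamma'$ were negative, then $-\gamma'$ would lie in $\Phi(w)$, and $k\beta=\gamma+(-\gamma')$ would contradict the extremality of $\beta$. So $\gamma'\in\Phi^+\setminus\Phi(w)$.

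Suppose first that $B(\beta,\gamma)\geq1$. Then $\beta$ and $\gamma$ are comparable by~\eqref{eq:BH}. The inversion set $\Phi(s_\beta)$ contains $\beta$ but not $\gamma$, since $\gamma'$ is positive. So $\beta\prec\gamma$, and $D(\beta)\subseteq D(\gamma)$.

Suppose now that $0<B(\beta,\gamma)<1$. By Proposition~\ref{prop:Classical}(1), the roots $\beta,\gamma,\gamma'$ lie in one pencil. The root $\gamma=k\beta+\gamma'$ lies strictly between $\beta$ and $\gamma'$, so it is inner. By Theorem~\ref{thm:Pencil}, it is enough to show that $\beta$ is outer. If it is not, the pencil has a root $\alpha$ such that $\alpha,\beta,\gamma,\gamma'$ are distinct and occur in this angular order. Since $\beta\in\cone(\alpha,\gamma)$ is extreme, $\alpha\notin\Phi(w)$. But $\beta\in\cone(\alpha,\gamma')$ and $\Phi^+\setminus\Phi(w)$ is closed, so $\beta\notin\Phi(w)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Descent}}
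Since $\Phi(w)$ is closed, it suffices to show that every extreme $\beta\in\Phi(w)$ is $m$-small. Choose a geodesic $w=w_0,w_1,\dots,w_r=s_\beta w$ in the right Cayley graph. As $\beta\notin\Phi(s_\beta w)$, there is a least $i$ such that $\Phi(w)\not\subseteq\Phi(w_{i+1})$. Then $w\leq_Rw_i$, and the step from $w_i$ to $w_{i+1}$ removes a root $\gamma\in\Phi^R(w_i)\cap\Phi(w)$. By Lemma~\ref{lem:Wall}, $\gamma\in\Sigma_m$. No later step restores $\gamma$, so $\gamma\notin\Phi(s_\beta w)$. By Lemma~\ref{lem:Reflect}, $\dep(\beta)\leq\dep(\gamma)\leq m$.\qed

\section{Shi regions and convexity}\label{se:Shi}

\subsection{Proof of Theorem~\ref{thm:Main1}}\label{ss:Proof1}
This last deduction follows~\cite{DFHM}. Two elements $v,w$ lie in the same region of $\shi_m(W,S)$ if and only if $\Sigma_m(v)=\Sigma_m(w)$. Let $R\subseteq W$ be the set of elements of a region, and let $w\in R$. We claim that the following are equivalent:
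\begin{enumerate}
\item[(a)] $w$ has minimal length in $R$;
\item[(b)] $\Phi^R(w)\subseteq\Sigma_m$;
\item[(c)] $w\in L_m$;
\item[(d)] $w\leq_Rv$ for all $v\in R$.
\end{enumerate}
If a right descent-root $-w(\alpha_s)$ is not $m$-small, then $ws$ is a shorter element of $R$. So (a) implies (b). Theorem~\ref{thm:Descent} says that (b) implies (c). If (c) holds and $v\in R$, then
$$
\Phi(w)=\cone(\Sigma_m(v))\cap\Phi\subseteq\Phi(v),
$$
which is (d). Clearly (d) implies (a).

Some element of $R$ satisfies (a), and at most one satisfies (d). This proves part (1). Part (2) is the equivalence of (a) and (c).\qed

\begin{remark}\label{rem:Dependent}
In~\cite{DFHM} the simple roots may be linearly dependent. Such a root system is the image of one as in~\S\ref{ss:Inv} under a $W$-equivariant linear map that is bijective on positive roots. This map preserves inversion sets, hence dominance, and it preserves the inclusion $\Phi(w)\subseteq\cone(\Sigma_m(w))$. So Theorem~\ref{thm:Descent} and the proof above remain valid in that setting.
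\end{remark}

\begin{remark}
Theorem~\ref{thm:Main1} implies Theorem~\ref{thm:Pencil}, which is why we have proved the latter rather than quoted it. Indeed, suppose that an inner root $\gamma_j$ of a pencil is $m$-small and that $\gamma_1$ is not. Then $\Sigma_m(u_j)$ lies in both inversion sets $\Phi(u_j)$ and $\Phi(u_n)\setminus\{\gamma_1\}$. An $m$-low element in the region of $u_j$ would thus have $\gamma_j$ as an inversion, but neither $\gamma_1$ nor $\gamma_n$. This is impossible.
\end{remark}

\subsection{Inverses of $m$-low elements}
Condition (b) has a simple translation in terms of $w^{-1}$.

\begin{prop}\label{prop:Inverse}
An element $w$ is $m$-low if and only if, for every $s\in S$, the set $E_s=\{\eta\in\Phi(w^{-1})\mid\alpha_s\prec\eta\}$ has at most $m$ elements.
\end{prop}

\begin{proof}
If $s$ is not a right descent of $w$, then $\alpha_s\notin\Phi(w^{-1})$ and $E_s$ is empty. Otherwise put $\delta=-w(\alpha_s)\in\Phi^R(w)$. Since $D(\alpha_s)$ is empty, \eqref{eq:BH} gives
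$$
E_s=\{\eta\in\Phi(w^{-1})\setminus\{\alpha_s\}\mid B(\eta,\alpha_s)\geq1\}.
$$
The bijection $\eta\mapsto-w(\eta)$ from $\Phi(w^{-1})$ to $\Phi(w)$ preserves $B$ and sends $\alpha_s$ to $\delta$. By Eq.~\eqref{eq:D}, it maps $E_s$ onto $D(\delta)$. So $|E_s|=\dep(\delta)$, and we conclude by the equivalence of (b) and (c) in~\S\ref{ss:Proof1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main2}}
Let $\Gamma$ be the set of positive roots $\eta$ for which there is a chain $\alpha_s\prec\eta_1\prec\dots\prec\eta_{m+1}=\eta$ with $s\in S$. We claim that, in both cases of the theorem,
\begin{equation}\label{eq:Gamma}
w\in L_m\iff\Phi(w^{-1})\cap\Gamma=\emptyset.
\end{equation}
Inversion sets are lower sets for $\preceq$. So the right-hand side says that no $E_s$ contains a chain of $m+1$ elements. For $m=0$, the claim is therefore Proposition~\ref{prop:Inverse}.

In affine type we may take $B$ positive semidefinite, since dominance does not depend on the choice of $B$. Then $B(\eta,\alpha_s)\geq1$ forces $\eta-\alpha_s$ to lie in the radical of $B$. Any two roots of $E_s$ thus have inner product $1$, so $E_s$ is a chain by~\eqref{eq:BH}. The claim again follows from Proposition~\ref{prop:Inverse}.

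Let $H_\eta^+$ be the closed half-space bounded by $H_\eta$ that contains $C_e$. We finish by showing that
$$
\bigcup_{w\in L_m}C_{w^{-1}}=\bigcap_{\eta\in\Gamma}H_\eta^+.
$$
The inclusion $\subseteq$ follows from~\eqref{eq:Gamma}. Conversely, let $p$ be a point of the right-hand side, and choose $v$ of minimal length with $p\in C_v$. If there were a root $\eta\in\Phi(v)\cap\Gamma$, then $p$ would lie on both sides of $H_\eta$, hence on $H_\eta$. This would give $p\in C_{s_\eta v}$ with $\ell(s_\eta v)<\ell(v)$. So $\Phi(v)\cap\Gamma=\emptyset$, and $v^{-1}\in L_m$ by~\eqref{eq:Gamma}.\qed

\medskip

The last paragraph applies without change in the Coxeter complex, the Davis complex, or any of the chambered sets used in~\cite[\S6]{DFHM}.

\end{document}
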